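\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\calC{\mathcal C}
\def\calD{\mathcal D}
\def\calQ{\mathcal Q}
\def\calL{\mathcal L}
\def\fa{\mathfrak a}
\def\bj{\mathbf j}
\def\eps{\varepsilon}
\def\spt{\operatorname{spt}}

\title[Forced axisymmetric flows in physical space]{Forced axisymmetric flows: the free boundary problem for arbitrary data and solutions in physical space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the free boundary model of a forced balanced vortex introduced by Cullen and Sedjro. We solve its Monge--Amp\`ere problem for every probability measure, prove uniqueness when the total angular momentum and heat content are finite, and sharpen the regularity of the free boundary. We then construct global solutions in the physical variables, for possibly singular initial data. Their meridional mass flux is a locally finite measure. This cannot be improved: there are smooth data for which fluid parcels must jump, so that no renormalized solution with an integrable velocity exists.
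\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Eliassen's model \cite{El} of a balanced vortex that evolves slowly under sources of heat and angular momentum. Shutts, Booth and Norbury \cite{SBN} treated it by a discrete method inside a rigid container. Cullen and Sedjro \cite{CS} embedded the vortex in an ambient fluid at rest, so that its boundary becomes an unknown, and analysed the resulting problem by mass transportation. We extend their main theorem, and we address the return from dual to physical variables, which they left open.

\subsection{The axisymmetric model}
The vortex occupies the region $r_0\le r\le\zeta_t(z)$, $0\le z\le H$. Let $(u,v,w)$ be its velocity, $\varphi$ its pressure and $\Omega>0$ the Coriolis coefficient. Let $M=ru+\Omega r^2$ be the angular momentum and $Z=g\theta/\theta_0$ the buoyancy. With $D/Dt=\partial_t+v\partial_r+w\partial_z$, the equations are
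\begin{equation}\label{model}
\frac{DM}{Dt}=F,\quad \frac{DZ}{Dt}=S,\quad \frac{u^2}{r}+2\Omega u=\partial_r\varphi,\quad Z=\partial_z\varphi,\quad \frac1r\partial_r(rv)+\partial_zw=0 .
\end{equation}
The boundary is a material surface, and we have absorbed the factor $g/\theta_0$ into $S$. Following \cite{CS}, put
\[
s_\infty=\frac1{2r_0^2},\qquad s=s_\infty-\frac1{2r^2},\qquad e(s)=r^4,\qquad m(s)=\frac{\Omega^2r^2}{2},\qquad P=\varphi+m .
\]
Then $r\,dr=e\,ds$, and the two balance relations read $\nabla_{s,z}P=(M^2,Z)$. Write the vortex as $D_\rho=\{0\le s<\rho(z)\}$ and let $\mu_\rho=e\chi_{D_\rho}\calL^2$. Given the distribution $\sigma$ of $(\Upsilon,Z)=(M^2,Z)$, a stable vortex is a convex solution of the Monge--Amp\`ere problem
\begin{equation}\label{MA}
\nabla P_\#\mu_\rho=\sigma,\qquad P(\rho(z),z)=m(\rho(z))\quad\text{on }\{\rho>0\}.
\end{equation}
It is selected by minimizing the energy $\int(u^2/2-Zz)\,r\,dr\,dz$, that is,
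\begin{equation}\label{I}
I(\rho,\gamma)=\int\Big(\Upsilon(s_\infty-s)-\Omega\sqrt\Upsilon+m(s)-Zz\Big)\,d\gamma .
\end{equation}
The competitors are the Borel functions $\rho:[0,H]\to[0,s_\infty)$ with $\mu_\rho$ of mass one, together with the couplings $\gamma$ of $\mu_\rho$ and $\sigma$.

\subsection{Earlier work and the dual continuity equation}
The main theorem of \cite{CS} gives a unique variational solution of \eqref{MA} when $\sigma$ has compact support. If the support is also bounded away from $\{Z=0\}$, the boundary is a finite union of Lipschitz graphs. (The bound is printed there for $\Upsilon$, but the proof uses it for $Z$.) Cullen and Sedjro then solve a continuity equation for $\sigma_t$. They point out that their solution is too rough to give back \eqref{model}. Sedjro later treated a stratified ambient fluid \cite{S19} and more general weights and boundary values \cite{S22}. Both papers work with bounded supports, and in \cite{S19} the return to physical variables is again conditional on regularity.

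For the related semigeostrophic system, Lagrangian solutions in physical space were constructed by Cullen and Feldman \cite{CF}. Eulerian solutions on the torus and in convex domains were constructed by Ambrosio, Colombo, De Philippis and Figalli \cite{ACDF1,ACDF2}. The first construction uses a divergence-free dual velocity, and the second uses two-sided bounds on the dual density. Neither is available here.

\subsection{Results, challenges and plan of the paper}
Section \ref{sec:not} contains the definitions. Our results are as follows.
\begin{enumerate}
\item Problem \eqref{MA} has a solution for \emph{every} probability measure on $[0,\infty)^2$. It is unique if $\int(\sqrt\Upsilon+Z)\,d\sigma<\infty$ and $\sigma\{Z=0\}=0$. For supports compact in $\{Z>0\}$, the free boundary is one Lipschitz graph whose slope has bounded variation (Theorem \ref{main}). Near a bounded density, the solution depends on $\sigma$ in a Lipschitz way (Section \ref{sec:stab}).
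\item For monotone forcing, as in \cite[Section 6.1]{CS}, system \eqref{model} has global solutions in physical space, both Lagrangian and Eulerian. The meridional flux is a measure, and the initial datum may be singular (Theorem \ref{dyn}).
\item The flux cannot in general be given by an integrable velocity, even for smooth data (Theorem \ref{jump}). Section \ref{sec:ex} also shows that the free boundary can have corners, and that neither the monotonicity of the forcing nor the condition $\sigma\{Z=0\}=0$ can be dropped. The last condition is needed in the uniqueness statement of \cite{CS} as well.
\end{enumerate}

Without compact support the vortex may be unbounded, and we need estimates that use only the tightness of $\sigma$. For the evolution, the key observation is that monotone forcing makes the square root of the potential vorticity grow at least linearly, whatever the initial datum. Two questions remain open: uniqueness in \eqref{MA} when the moment above is infinite, and uniqueness of the evolution.

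\section{Notation and Definitions}\label{sec:not}

\begin{itemize}
\item $\calD=[0,s_\infty)\times[0,H)$ and $\calQ=[0,\infty)^2$. We write $x=(s,z)$, $q=(\Upsilon,Z)$ and $y=(M,Z)$. We set $\Theta y=(M^2,Z)$ and $\omega(q)=1+\sqrt\Upsilon+Z$.
\item $\ell(s)=\int_0^se=(r^2-r_0^2)/2$ and $d\lambda=d\ell\,dz$. Thus $m=m(0)+\Omega^2\ell$. The function $m$ is positive, increasing and strictly convex in $s$, and $m,m'\to\infty$ as $s\to s_\infty$.
\item $\calC$ is the set of finite convex functions on $\calD$ that are nondecreasing in each variable. They extend convexly across $s=0$ and $z=0$ by $P(s^+,z^+)$. Hence they are continuous, and locally bounded sequences in $\calC$ are precompact for locally uniform convergence.
\item $\Pi_P(\rho,z)=\int_0^\rho(m(s)-P(s,z))\,d\ell(s)$.
\item $W_p$ is the Wasserstein distance of order $p\in[1,\infty]$. Constants may always depend on $r_0$, $H$ and $\Omega$.
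\end{itemize}

\begin{definition}\label{def:state}
A \emph{balanced state} for a probability measure $\sigma$ on $\calQ$ is a pair $(P,\rho)$, with $P\in\calC$ and $\rho:[0,H)\to[0,s_\infty)$ nondecreasing and right continuous, such that
\begin{enumerate}
\item[(a)] $\nabla P_\#\mu_\rho=\sigma$;
\item[(b)] $\rho(z)$ minimizes $\Pi_P(\cdot,z)$ on $[0,s_\infty)$ for every $z\in[0,H)$.
\end{enumerate}
Its \emph{plan} is $\gamma=(\mathrm{id},\nabla P)_\#\mu_\rho$.
\end{definition}

These are the optimality conditions found in \cite{CS}. Condition (b) implies the boundary condition in \eqref{MA}.

Suppose that $\sigma$ has compact support. Replace $P$ by the supremum of its tangent planes at interior points of $D_\rho$. This leaves $P$ unchanged on $D_\rho$ and does not increase it elsewhere, so (a) and (b) persist. For such $\sigma$ we always use this \emph{minimal} potential. It is Lipschitz on $\R^2$, and
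\begin{equation}\label{minimal}
P(x)=\max_{(x',q)\in\spt\gamma}\big[P(x')+q\cdot(x-x')\big].
\end{equation}
We then set $\Psi(q)=\max_{x\in\overline\calD}(x\cdot q-P(x))$ for $q\in\R^2$. The set of maximizers is $\partial\Psi(q)$.

An \emph{evolution} is a family $(P_t,\rho_t)_{t\ge0}$ of balanced states for a narrowly continuous curve $\sigma_t$, where $\sigma_t\{Z=0\}=0$ and the supports are bounded locally uniformly in $t$. We write
\[
D_t=D_{\rho_t},\quad \mu_t=\mu_{\rho_t},\quad Y_t=\big(\sqrt{\partial_sP_t},\partial_zP_t\big),\quad \nu_t=Y_{t\#}\mu_t,\quad G=(F,S),
\]
and regard $G$ as a function of $(t,x)$.

\begin{definition}\label{def:sol}
(i) An evolution is a \emph{Lagrangian solution} if there are a probability space of parcels and measurable processes $(X_t)_{t>0}$, $(y_t)_{t\ge0}$ with the following properties. For each $t>0$, $X_t$ has law $\mu_t$ and $y_t=Y_t(X_t)$ almost surely. Moreover, almost surely,
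\[
y_t=y_0+\int_0^tG(t',X_{t'})\,dt'\qquad\text{for all }t\ge0 .
\]
(ii) An evolution is an \emph{Eulerian solution with flux $\bj$} if $\bj$ is an $\R^2$-valued Radon measure on $(0,\infty)\times\overline\calD\times\calQ$, concentrated on $\Sigma=\{(t,x,y):x\in\partial\Psi_t(\Theta y)\}$, and
\begin{equation}\label{euler}
\int_0^\infty\!\!\int(\partial_t\phi+G\cdot\nabla_y\phi)(t,x,Y_t(x))\,d\mu_t\,dt+\int\nabla_x\phi\cdot d\bj=0
\end{equation}
for all $\phi\in C^1_c((0,\infty)\times\R^2\times\R^2)$.
\end{definition}

Part (i) is modelled on \cite{CF}. For part (ii), an integrable velocity $(v,w)$ corresponds to the flux
\[
d\bj=(v/r^3,w)\,\delta_{Y_t(x)}(dy)\,d\mu_t\,dt .
\]
Then \eqref{euler} is the renormalized weak form of \eqref{model} with its boundary conditions. Test functions independent of $y$ give conservation of mass, and those linear in $y$ give the equations for $M$ and $Z$.

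\section{Duality Methods and Monge--Amp\`ere Problem}\label{sec:MA}

This section is devoted to the following theorem.

\begin{theorem}\label{main}
Let $\sigma$ be any Borel probability measure on $\calQ$.
\begin{enumerate}
\item[(i)] There is a balanced state for $\sigma$. Every balanced state satisfies
\[
\mu_\rho\{r^2\ge L\}\le3\,\sigma\{\omega>L/C\}\qquad(L>0),
\]
where $C$ depends only on a number $R$ with $\sigma([0,R]^2)>2/3$.
\item[(ii)] If $\int\omega\,d\sigma<\infty$ and $\sigma\{Z=0\}=0$, then $\rho$ is unique and $P$ is unique on $D_\rho$. Moreover, $(\rho,\gamma)$ is the only minimizer of $I$, up to null sets.
\item[(iii)] Suppose that $\spt\sigma\subset[0,R]\times[Z_*,R]$ with $Z_*>0$. Then, up to a null set, $D_\rho=\{\fa(s)<z<H\}$, where $\fa$ is nondecreasing, Lipschitz with a constant depending on $R$ and $Z_*$, and $\fa'$ has bounded variation. If $\fa(s)<H$ and $P(s,\fa(s))\ne m(s)$, then $\fa$ is constant near $s$.
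\end{enumerate}
\end{theorem}

For a general $\sigma$, the graph of $\rho$ with its jumps filled in is a monotone curve. It is therefore still a Lipschitz graph over the diagonal $s=z$.

\subsection{Twist condition and a priori estimates}
The first lemma is the twist condition of \cite{CS}, with its equality case.

\begin{lemma}\label{twist}
Let $P\in\calC$ and $z_1<z_2$, and let $\rho_i$ minimize $\Pi_P(\cdot,z_i)$. If $\rho_1>\rho_2$, then $P(\cdot,z_1)=P(\cdot,z_2)$ on $(\rho_2,\rho_1)$.
\end{lemma}

\begin{proof}
Minimality gives $\int_{\rho_2}^{\rho_1}P(\cdot,z_2)\,d\ell\le\int_{\rho_2}^{\rho_1}m\,d\ell\le\int_{\rho_2}^{\rho_1}P(\cdot,z_1)\,d\ell$. On the other hand, $P(\cdot,z_1)\le P(\cdot,z_2)$.
\end{proof}

Put
\[
c(x,q)=\Upsilon(s_\infty-s)+Z(H-z)\ge0,\qquad \widehat\Psi(q)=\inf_{x\in\calD}\,[P(x)+c(x,q)].
\]
The infimum is attained at $x$ exactly when $q$ is a subgradient of $P$ at $x$.

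\begin{lemma}\label{apriori}
Let $(P,\rho)$ be a balanced state for $\sigma$. Let $\sigma([0,R]^2)>2/3$ and set $B=R(s_\infty+H)$. Then, for some $C=C(R)$ and all $L\ge0$,
\begin{gather}
\ell(\rho(z))\le\frac1{H-z},\qquad -B\le P(s,z)\le4m(\max\{s,\rho(z)\})+B,\label{ap1}\\
-B\le\widehat\Psi\le C\omega,\qquad P\le C\omega(\nabla P)\quad\text{a.e.},\label{ap2}\\
\mu_\rho\{m(\rho(z))\ge4L\}\le3\,\sigma\{C\omega>L\}.\label{ap3}
\end{gather}
In particular, if $\spt\sigma\subset[0,R]^2$, then $\sup\rho\le s(R)$ for some $s(R)<s_\infty$.
\end{lemma}

\begin{proof}
The first bound holds because $\rho$ is monotone and $\mu_\rho$ has mass one.

Fix $z$ with $\rho=\rho(z)>0$. On $(0,\rho)$ we have $P(\cdot,z)\le P(\rho,z)=m(\rho)$. By (b), and because $m$ is positive and affine in $\ell$,
\[
\int_0^\rho P\,d\ell\ge\int_0^\rho m\,d\ell\ge\tfrac12m(\rho)\ell(\rho).
\]
Hence $P>m(\rho)/4$ on at least one third of $(0,\rho)$, measured by $d\ell$. Integrating in $z$ gives
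\begin{equation}\label{third}
\mu_\rho\{m(\rho(z))\ge4L\}\le3\mu_\rho\{P>L\}.
\end{equation}
For $L=0$ this says $\mu_\rho\{P>0\}\ge1/3$. So there is a point $x$ with $P(x)>0$ and $\nabla P(x)\in[0,R]^2$. Therefore
\[
P\ge P(0,0)\ge P(x)-x\cdot\nabla P(x)\ge-B .
\]

Now let $z$ be arbitrary and $s>\rho(z)$. Choose $s'$ with $\ell(s')=2\ell(s)$, so that $m(s')\le2m(s)$. By monotonicity and (b),
\[
(P(s,z)+B)\,\ell(s)\le\int_{\rho(z)}^{s'}(P+B)\,d\ell\le\int_{\rho(z)}^{s'}(m+B)\,d\ell\le2(2m(s)+B)\,\ell(s).
\]
This proves \eqref{ap1} for $s>\rho(z)$. The case $s\le\rho(z)$ follows by monotonicity.

To bound $\widehat\Psi(q)$ from above, take $x=(s,0)$ with $r(s)^2=r_0^2+\sqrt\Upsilon$. Then $\Upsilon(s_\infty-s)\le\sqrt\Upsilon/2$, and \eqref{ap1} gives $\widehat\Psi\le C\omega$. Since $c\ge0$, we have $\widehat\Psi\ge-B$ and $P\le\widehat\Psi(\nabla P)$. This proves \eqref{ap2}, and \eqref{ap3} follows from \eqref{third}.
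\end{proof}

\subsection{A step towards the proof of the main theorem}

\begin{lemma}\label{compact}
Let $\sigma_n\to\sigma$ narrowly, and let $(P_n,\rho_n)$ be balanced states for $\sigma_n$. Along a subsequence, $P_n\to P$ locally uniformly in $\calD$, $\mu_{\rho_n}\to\mu_\rho$ in total variation and $\gamma_n\to\gamma$ narrowly. Here $(P,\rho)$ is a balanced state for $\sigma$ with plan $\gamma$.
\end{lemma}

\begin{proof}
By tightness, one $R$ serves in Lemma \ref{apriori} for all $n$. By \eqref{ap1} and Helly's theorem, along a subsequence $P_n\to P\in\calC$ locally uniformly, and $\rho_n\to\rho$ at the continuity points of a right continuous nondecreasing $\rho<s_\infty$. Condition (b) passes to the limit at those points, and then holds everywhere by right continuity.

By \eqref{ap3}, the mass of $\mu_{\rho_n}$ near $s=s_\infty$ is uniformly small. Since $\chi_{D_{\rho_n}}\to\chi_{D_\rho}$ a.e., we get convergence in total variation. Also $\nabla P_n\to\nabla P$ a.e. Hence $\gamma_n\to\gamma$, and (a) holds.
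\end{proof}

\begin{lemma}\label{atoms}
A finitely supported $\sigma=\sum\alpha_i\delta_{q_i}$, with distinct $q_i\in\calQ\cap\{Z>0\}$ and $\alpha_i>0$, has a balanced state.
\end{lemma}

\begin{proof}
We use the dual problem of \cite{CS}. Let $P_\psi(x)=\max_i(x\cdot q_i-\psi_i)$, and let $C_i$ be the set where the $i$th term is largest. The function $\Pi_{P_\psi}(\rho,z)$ tends to $+\infty$ as $\rho\to s_\infty$, uniformly in $z$ and locally uniformly in $\psi$. So it has a largest minimizer $\rho_\psi(z)$.

Since $P_\psi$ is strictly increasing in $z$, Lemma \ref{twist} shows that the minimizers at different heights are ordered. Hence $\rho_\psi$ is nondecreasing and right continuous, and it is the only minimizer for all but countably many $z$. In particular $\rho_{\psi'}\to\rho_\psi$ a.e.\ as $\psi'\to\psi$.

Set $j(\psi)=\int_0^H\min_\rho\Pi_{P_\psi}(\rho,z)\,dz$. Then
\[
\int(P_\psi-P_{\psi'})\,d\mu_{\rho_{\psi'}}\le j(\psi')-j(\psi)\le\int(P_\psi-P_{\psi'})\,d\mu_{\rho_\psi}.
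\]
Thus $j$ is continuous, and dominated convergence gives $\partial j/\partial\psi_i=\mu_{\rho_\psi}(C_i)$.

Let $\psi_*=\min\psi_i$, so that $P_\psi\ge-\psi_*$. Testing with the constant functions $\rho$ for which $\mu_\rho$ has mass $0$ and $2$, we get
\[
j(\psi)-\sum\alpha_i\psi_i\le C-|\psi_*|-\sum\alpha_i(\psi_i-\psi_*).
\]
The left side therefore has a maximum point. At that point $\mu_{\rho_\psi}(C_i)=\alpha_i$ for every $i$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
(i) Approximate $\sigma$ narrowly by measures as in Lemma \ref{atoms}, and apply Lemma \ref{compact}. The tail bound follows from \eqref{ap3}.

(ii) Let $(P,\rho)$ be a balanced state. By \eqref{ap2}, we have $P\in L^1(\mu_\rho)$, $\widehat\Psi\in L^1(\sigma)$ and $c\in L^1(\gamma)$. By (b), $\int m\,d\mu_\rho\le\int P\,d\mu_\rho$. For every competitor,
\[
I(\rho',\gamma')=\int(c+m)\,d\gamma'-\int(\Omega\sqrt\Upsilon+HZ)\,d\sigma .
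\]
In particular $I(\rho,\gamma)$ is finite.

Suppose that $I(\rho',\gamma')<\infty$. Then $m\in L^1(\mu_{\rho'})$. The inequality $\Pi_P(\rho'(z),z)\ge\Pi_P(\rho(z),z)$, together with $P\ge-B$, then gives $P\in L^1(\mu_{\rho'})$. We may therefore write
\[
I(\rho',\gamma')-I(\rho,\gamma)=\int(c+P-\widehat\Psi)\,d\gamma'+\int_0^H\big[\Pi_P(\rho'(z),z)-\Pi_P(\rho(z),z)\big]dz .
\]
Both terms are nonnegative, so $(\rho,\gamma)$ is a minimizer.

If both terms vanish, then $\gamma'=(\mathrm{id},\nabla P)_\#\mu_{\rho'}$, and $\rho'(z)$ minimizes $\Pi_P(\cdot,z)$ for a.e.\ $z$. Suppose that $\rho'(z)>\rho(z)$ at such a $z$. Choose $z_2>z$ with $\rho(z_2)<\rho'(z)$. By Lemma \ref{twist}, the right derivative $\partial_zP(\cdot,z)$ vanishes on $(\rho(z_2),\rho'(z))$. But $\partial_zP>0$ a.e.\ in $D_{\rho'}$, because $\sigma\{Z=0\}=0$. By Fubini's theorem, $\rho'\le\rho$ a.e. The masses are equal, so $\rho'=\rho$ a.e.\ and $\gamma'=\gamma$.

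Two balanced states both minimize $I$, so they have the same $\rho$ and the same plan. Their potentials have the same gradient in the interior of $D_\rho$, which is connected. The boundary condition in \eqref{MA} fixes the constant.

(iii) Let $s^*=\sup\rho\le s(R)$. By \eqref{minimal}, $P(s,z)=m(s)$ if and only if $z=b(s)$, where $b$ is a minimum of functions
\begin{equation}\label{b}
s\longmapsto\big(m(s)-\Upsilon s+\text{const}\big)/Z,\qquad(\Upsilon,Z)\in\spt\sigma .
\end{equation}
On $[0,s^*]$ the function $b$ is Lipschitz and $b-Cs^2$ is concave, with constants depending on $R$ and $Z_*$. So $b$ is a difference of two convex Lipschitz functions.

Define $\fa(s)=\inf\{z:\rho(z)>s\}$, with $\inf\emptyset=H$. Since $b(\rho(z))=z$ whenever $\rho(z)>0$, the function $\rho$ is strictly increasing where it is positive. Hence $\fa$ is continuous, and $\fa=b$ on the closure $\mathcal K$ of the set of positive values of $\rho$. On each interval disjoint from $\mathcal K$, $\fa$ is constant.

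On $[\min\mathcal K,s^*]$, therefore, $\fa$ is obtained from $b$ by linear interpolation across the gaps of $\mathcal K$. This operation is linear, and it preserves both convexity and Lipschitz bounds. So $\fa$ is a difference of convex Lipschitz functions on this interval, and it is constant on either side of it. Finally, $P(s,\fa(s))\neq m(s)$ implies $s\notin\mathcal K$. \qed

\section{Some stability results}\label{sec:stab}

\begin{prop}\label{cont}
Let $\sigma_n\to\sigma$ narrowly, with supports in $[0,R]^2$ and $\sigma\{Z=0\}=0$. Let $(P_n,\rho_n)$ and $(P,\rho)$ be corresponding balanced states.
\begin{enumerate}
\item[(i)] The plans converge narrowly. The sequence $P_n$ is precompact in $C_{\rm loc}(\R^2)$, and each limit point $\bar P$ satisfies $\bar P\ge P$, with equality on $\overline{D_\rho}$.
\item[(ii)] If $\spt\sigma_n\to\spt\sigma$ in the Hausdorff distance, then $P_n\to P$ locally uniformly.
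\item[(iii)] If all supports lie in $\{Z\ge Z_*\}$ with $Z_*>0$, then $\fa_n\to\fa$ uniformly.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) follows from Lemma \ref{compact}, Theorem \ref{main}(ii) and the minimality of $P$. For (iii), note that $\fa_n\to\fa$ in $L^1$ and that the $\fa_n$ are equi-Lipschitz.

For (ii), fix $x$ and use \eqref{minimal} to choose $q_n\in\spt\sigma_n\cap\partial P_n(x)$. In the limit we obtain $q\in\spt\sigma\cap\partial\bar P(x)$. Choose $x'$ with $(x',q)\in\spt\gamma$. Then also $q\in\partial\bar P(x')$. Hence $\bar P(x)=P(x')+q\cdot(x-x')\le P(x)$.
\end{proof}

For a fixed convex domain, Loeper \cite{Lo} proved that the time derivative of the polar factorization is a measure when the density is bounded. The next estimate is a finite difference version for our domains, which move and need not be convex. Controlling distances by a Fenchel gap and the mean oscillation of a convex gradient is a known device; see \cite{CDM,Fo}.

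\begin{prop}\label{lip}
Let $\gamma_0,\gamma_1$ be the plans of balanced states for compactly supported measures $\sigma_0,\sigma_1$. Assume that $\spt\sigma_0\subset[0,R]^2$ and $\sigma_0\le N\calL^2$. Let $(x_i,q_i)$ be random variables with laws $\gamma_i$ such that $|q_1-q_0|\le\delta$ almost surely. Then
\[
\E|x_1-x_0|\le8NRd\,\delta,\qquad d=s_\infty+H .
\]
In particular, $W_1(\gamma_0,\gamma_1)\le(1+8NRd)\,W_\infty(\sigma_0,\sigma_1)$.
\end{prop}

\begin{proof}
We may assume $\delta>0$. Consider the nonnegative quantities
\[
g_0=P_0(x_1)-P_0(x_0)-q_0\cdot(x_1-x_0),\qquad g_1=P_1(x_0)-P_1(x_1)-q_1\cdot(x_0-x_1).
\]
Writing $\mu_i=\mu_{\rho_i}$, we have
\[
\E(g_0+g_1)=\int(P_0-m)\,d(\mu_1-\mu_0)+\int(P_1-m)\,d(\mu_0-\mu_1)+\E\big[(q_1-q_0)\cdot(x_1-x_0)\big].
\]
The two integrals are nonpositive by (b). Hence $\E g_0\le\delta\,\E|x_1-x_0|$.

For a unit vector $\xi$ and $\tau>0$,
\[
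\Psi_0(q_0+\tau\xi)\ge\Psi_0(q_0)-g_0+\tau x_1\cdot\xi,\qquad\Psi_0(q_0-\tau\xi)\ge\Psi_0(q_0)-\tau x_0\cdot\xi .
\]
Add these inequalities for $\xi=\pm e_k$, $k=1,2$. We obtain
\[
\tau|(x_1-x_0)\cdot e_k|\le g_0+\Delta_k(q_0),
\]
where $\Delta_k(q)=\Psi_0(q+\tau e_k)+\Psi_0(q-\tau e_k)-2\Psi_0(q)\ge0$.

The integral of $\Delta_k$ along a line parallel to $e_k$ equals $\tau^2$ times the oscillation of $\partial_k\Psi_0$ on that line. Since $\nabla\Psi_0\in\overline\calD$, it follows that $\E(\Delta_1+\Delta_2)(q_0)\le NRd\,\tau^2$. Thus
\[
\tau\,\E|x_1-x_0|\le2\delta\,\E|x_1-x_0|+NRd\,\tau^2 .
\]
Take $\tau=4\delta$. The last assertion follows by gluing the two plans along a $W_\infty$-optimal coupling.
\end{proof}

\section{Solutions of the forced axisymmetric model in physical space}\label{sec:dyn}

Throughout this section, $F=F(t,r)$ and $S=S(t,z)$ are of class $C^1$ for $t\ge0$, $r\ge r_0$ and $0\le z\le H$, and
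\begin{equation}\label{A}
0<F\le K,\qquad0\le S\le K,\qquad\partial_rF>0,\qquad\partial_zS>0 .
\end{equation}
Apart from regularity up to $t=0$, this follows from conditions (A1)--(A3) of \cite{CS}. Those are imposed on the whole plane, which forces $F>0$.

\subsection{Growth of the potential vorticity}
The potential vorticity is $e^{-1}\det\nabla Y$, the reciprocal of the density of $\nu=Y_\#\mu_\rho$.

\begin{lemma}\label{PV}
Let $(P,\rho)$ be a balanced state and $Y=(\sqrt{\partial_sP},\partial_zP)$. Fix $t\ge0$ and $\tau>0$, and put $\Phi=Y+\tau G(t,\cdot)$. Suppose that $Q,\kappa\ge0$ satisfy $Q\,Y_\#\mu_\rho\le\calL^2$ and $\partial_rF\,\partial_zS\ge\kappa r$ on $D_\rho$. Then
\[
(\sqrt Q+\tau\sqrt\kappa)^2\,\Phi_\#\mu_\rho\le\calL^2 .
\]
\end{lemma}

\begin{proof}
Write $Y=(M,Z)$, and let $D'$ be the set of interior points of $D_\rho$ at which $P$ is differentiable. Suppose that $\Phi(x)=\Phi(x')$ with $x,x'\in D'$, and use primes for values at $x'$. Then
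\[
0\le(x-x')\cdot(\nabla P(x)-\nabla P(x'))=-\tau\big[(M+M')(s-s')(F-F')+(z-z')(S-S')\big].
\]
Both terms in the bracket are nonnegative, so both vanish. Thus $z=z'$, and either $s=s'$ or $M=M'=0$. In the latter case $F=F'$, so again $s=s'$. Hence $\Phi$ is injective on $D'$.

By Alexandrov's theorem, after removing a null set from $D'$, the map $Y$ is approximately differentiable on $D'$. (On $\{M=0\}$, the approximate differential of $M$ vanishes a.e.) Since $D^2P$ is symmetric and nonnegative,
\[
M_s\ge0,\qquad Z_z\ge0,\qquad0\le\det\nabla Y\le M_sZ_z .
\]
For Borel $E\subset D'$, the area formula \cite[3.1.8, 3.2.5]{Fe} gives $Q\mu_\rho(E)\le|Y(E)|\le\int_E\det\nabla Y$. So $\det\nabla Y\ge Qe$ a.e.

Now $F_sS_z=r^3\,\partial_rF\,\partial_zS\ge\kappa e$. By the arithmetic--geometric mean inequality,
\begin{align*}
\det\nabla\Phi&=\det\nabla Y+\tau(M_sS_z+Z_zF_s)+\tau^2F_sS_z\\
&\ge\big(\sqrt{\det\nabla Y}+\tau\sqrt{F_sS_z}\big)^2\ge(\sqrt Q+\tau\sqrt\kappa)^2e .
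\end{align*}
The area formula for the injective map $\Phi$ completes the proof.
\end{proof}

\subsection{Existence of a solution for general initial data}
We use two published results.
\begin{itemize}
\item \emph{Superposition principle} \cite[Theorem 8.2.1]{AGS}. A narrowly continuous curve of probability measures that solves a continuity equation with a bounded Borel field is the family of time marginals of a probability measure on integral curves of that field.
\item \emph{Untangling} (Bianchini and Bonicatto \cite{BB}). Let $\mathbf b\in L^1_{\rm loc}(\R;BV_{\rm loc}(\R^2;\R^2))$ be bounded and Borel. Let $\eta$ be a finite measure on integral curves of $\mathbf b$ whose time marginals are absolutely continuous. Then $\eta$ is concentrated on a set of curves whose graphs are pairwise disjoint.
\end{itemize}

\begin{theorem}\label{dyn}
Assume \eqref{A}. Let $\sigma_0$ be any compactly supported probability measure on $\calQ$ with $\sigma_0\{Z=0\}=0$. There is an evolution on $[0,\infty)$, starting from the balanced state of $\sigma_0$, that is both a Lagrangian and an Eulerian solution. It has the following properties.
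\begin{enumerate}
\item[(i)] For each $T$ there is $\kappa_T>0$ such that $\nu_t\le(\kappa_Tt^2)^{-1}\calL^2$ for $0<t\le T$.
\item[(ii)] For $0<t_0\le t,t'\le T$, we have $\E|X_t-X_{t'}|\le C(t_0,T)\,|t-t'|$.
\item[(iii)] For each $t>0$, the map $X_t$ is injective outside a null set of parcels. If $\sigma_0$ is absolutely continuous, then $X_t$ converges almost surely as $t\to0$ to such a map $X_0$, with $y_0=Y_0(X_0)$. In that case $X_t\circ X_0^{-1}:(D_0,\mu_0)\to(D_t,\mu_t)$ is measure preserving and almost everywhere invertible.
\end{enumerate}
\end{theorem}

The rate in (i) is optimal, since a Dirac mass can spread only over a square of side $Kt$.

\begin{proof}
\textbf{Step 1} (Discrete solutions). We alternate forcing and rearrangement, as Brenier \cite{Br} does for a fixed domain. Fix $\tau>0$ and let $\nu^0=\Theta^{-1}_\#\sigma_0$. Given $\nu^k$, take a balanced state for $\Theta_\#\nu^k$, with associated $Y^k$ and $\mu^k$, and put
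\[
\nu^{k+1}=\big(Y^k+\tau G(k\tau,\cdot)\big)_\#\mu^k .
\]
These measures are supported in $\calQ$, and $W_\infty(\nu^{k+1},\nu^k)\le2K\tau$. For $k\tau\le T$, their supports are therefore bounded. By Lemma \ref{apriori}, the vortices lie in $\{s\le s_T\}$, where $s_T<s_\infty$ is independent of $\tau$.

Let $\kappa_T>0$ be the minimum of $r^{-1}\partial_rF\,\partial_zS$ over $t\le T$, $s\le s_T$ and $0\le z\le H$. Apply Lemma \ref{PV} inductively, starting from $Q=0$. This gives $\kappa_T(k\tau)^2\nu^k\le\calL^2$ for $k\tau\le T$.

\textbf{Step 2} (The limit). By the Arzel\`a--Ascoli theorem, along a sequence $\tau\to0$ we have $\nu^{[t/\tau]}\to\nu_t$ narrowly for every $t$. The limit satisfies (i) and $W_\infty(\nu_t,\nu_{t'})\le2K|t-t'|$. Let $(P_t,\rho_t)$ be the balanced state of $\sigma_t=\Theta_\#\nu_t$. By Proposition \ref{cont}, the discrete plans converge for every $t$, and $P_t$ and $\Psi_t$ depend continuously on $t$.

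For $\beta\in C^2_c(\R^2)$,
\[
\int\beta\,d\nu^{k+1}-\int\beta\,d\nu^k=\tau\int\nabla\beta(Y^k)\cdot G(k\tau,\cdot)\,d\mu^k+O(\tau^2).
\]
Summing and passing to the limit, we obtain
\begin{equation}\label{dual}
\int\beta\,d\nu_t-\int\beta\,d\nu_0=\int_0^t\!\!\int\nabla\beta(Y_{t'})\cdot G(t',\cdot)\,d\mu_{t'}\,dt' .
\end{equation}

\textbf{Step 3} (The Lagrangian solution). Put $\mathcal T_t=\nabla\Psi_t\circ\Theta$, using right partial derivatives where $\Psi_t$ is not differentiable. For $t>0$ the measure $\sigma_t$ is absolutely continuous, so $\mathcal T_t\circ Y_t=\mathrm{id}$ $\mu_t$-a.e. Hence \eqref{dual} is the continuity equation with velocity $V_t=G(t,\mathcal T_t)$.

The superposition principle gives a probability measure $\eta$ on integral curves $(y_t)_{t\ge0}$ with marginals $\nu_t$. We take these curves as the parcels and set $X_t=\mathcal T_t(y_t)$. This defines a Lagrangian solution.

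For $t\ge t_0$ we have $M\ge\int_0^{t_0}F(t',r_0)\,dt'>0$ on $\spt\nu_t$. By (i), the density of $\sigma_t$ is then bounded uniformly for $t\in[t_0,T]$. Proposition \ref{lip}, applied to $(X_t,\Theta y_t)$ and $(X_{t'},\Theta y_{t'})$, gives (ii).

\textbf{Step 4} (Injectivity). Fix $\eps>0$ and $0<t_0<T$. If $\sigma_0$ is absolutely continuous, allow also $t_0=0$. Restrict $\eta$ to the curves with $M>\eps$ at time $t_0$, and freeze them outside $[t_0,T]$. Since $M$ increases along the curves, they are integral curves of
\[
\mathbf b(t,y)=\chi_{(t_0,T)}(t)\,\chi(M)\,\widetilde G(t,\mathcal T_t(y)).
\]
Here $\chi$ is smooth, equal to $0$ for $M\le\eps/2$ and to $1$ for $M\ge\eps$, and $\widetilde G(t,s,z)=G(t,\min\{s,s_T\},z)$.

The map $\widetilde G$ is Lipschitz, the functions $\Psi_t$ are convex and equi-Lipschitz, and $\Theta$ is a diffeomorphism on $\{M>0\}$. So $\mathbf b$ is bounded in $BV_{\rm loc}$, uniformly in $t$. The untangling theorem applies.

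Let $\eps\to0$, $t_0\to0$ and $T\to\infty$ along sequences. Outside a null set, two curves that meet at a positive time coincide. If $\sigma_0$ is absolutely continuous, the same holds at time $0$. Since $y_t=Y_t(X_t)$, the map $X_t$ is injective outside a null set. In the absolutely continuous case, $\Psi_0$ is almost surely differentiable at $\Theta y_0$. Convexity and the convergence $\Psi_t\to\Psi_0$ then give $X_t\to\mathcal T_0(y_0)$. This proves (iii).

\textbf{Step 5} (The flux). Define $\bj^\tau$ by
\[
\int\xi\cdot d\bj^\tau=\int_0^\infty\E\int_0^1\xi\big(t,X_t+\vartheta(X_{t+\tau}-X_t),y_t\big)\cdot\frac{X_{t+\tau}-X_t}{\tau}\,d\vartheta\,dt .
\]
By (ii), these measures are locally bounded on $\{t>0\}$. Let $\bj$ be a weak limit as $\tau\to0$. For $\phi$ as in \eqref{euler} and small $\tau$,
\begin{align*}
\int\nabla_x\phi\cdot d\bj^\tau&=\frac1\tau\int\E\big[\phi(t,X_{t+\tau},y_t)-\phi(t,X_t,y_t)\big]dt\\
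&=\frac1\tau\int\E\big[\phi(t-\tau,X_t,y_{t-\tau})-\phi(t,X_t,y_t)\big]dt .
\end{align*}
The curves $y_t$ are Lipschitz with derivative $G(t,X_t)$, so dominated convergence yields \eqref{euler}.

Finally, consider the gap $P_t(x)+\Psi_t(\Theta y)-x\cdot\Theta y$. It is continuous, nonnegative on $\overline\calD$ and convex in $x$, and its zero set is $\Sigma$. It vanishes at $(t,X_t,y_t)$ and at $(t+\tau,X_{t+\tau},y_{t+\tau})$. Hence it tends to zero locally uniformly on $\spt\bj^\tau$, and $\bj$ is concentrated on $\Sigma$.
\end{proof}

\section{Sharpness of the results}\label{sec:ex}

\subsection{Nonuniqueness and corners}

\begin{prop}\label{corner}
For large $\Upsilon$, the functional $I$ has infinitely many minimizers when $\sigma=\delta_{(\Upsilon,0)}$. There is also a disc in $\{Z>0\}$ whose uniform probability measure gives a function $\fa$ that is not $C^1$ on $\{0<\fa<H\}$.
\end{prop}

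\begin{proof}
Let $\Upsilon>m'(0)$. The strictly convex function $h(s)=m(s)-\Upsilon s$ first decreases and then increases to $+\infty$. There is a unique $\bar s>0$ with $\int_0^{\bar s}(h-h(\bar s))\,d\ell=0$, and $h'(\bar s)>0$. The function $\rho\mapsto\int_0^\rho(h-h(\bar s))\,d\ell$ is nonnegative and vanishes only at $0$ and $\bar s$. Take $\Upsilon$ so large that $H\ell(\bar s)>1$. For $\sigma=\delta_{(\Upsilon,0)}$, every $\rho=\bar s\chi_E$ with $|E|=1/\ell(\bar s)$ then minimizes $I$.

Now let $Z>0$ and $P=\Upsilon s+h(\bar s)+Z(z-z_0)$. Condition (b) gives $\fa=z_0$ on $[0,\bar s]$, and $\fa=z_0+(h-h(\bar s))/Z$ to the right of $\bar s$ until this reaches $H$. Some $z_0\in(0,H)$ gives mass one. This is the balanced state of $\delta_{(\Upsilon,Z)}$.

Let $\fa_\eps$ correspond to the uniform measure on the disc of radius $\eps$ about $(\Upsilon,Z)$. Fix a small interval $J$ around $\bar s$ on which $h'$ is bounded below by a positive constant. Just to the left of $\bar s$ we have $P(s,\fa(s))>m(s)$. By Proposition \ref{cont} and Theorem \ref{main}(iii), for small $\eps$ the function $\fa_\eps$ is constant on a subinterval of $J$, but not on all of $J$.

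Suppose that $\fa_\eps$ is $C^1$ on $J$. Where $\fa_\eps'>0$, it coincides with the function $b$ of \eqref{b}. The slope of $b$ on $J$ is bounded below by a positive constant. This contradicts the intermediate value theorem for $\fa_\eps'$.
\end{proof}

\subsection{Nonexistence of an integrable velocity}

\begin{theorem}\label{jump}
For all $r_0$, $H$ and $\Omega$, there are a smooth compactly supported density $\sigma_0$ and smooth functions $F(r)$, $S(z)$ satisfying \eqref{A} with the following properties.
\begin{enumerate}
\item[(i)] In every Lagrangian solution, the trajectories $t\mapsto X_t$ of a set of parcels of positive measure do not agree a.e.\ with a continuous path.
\item[(ii)] In every Eulerian solution, the flux is not concentrated on $\{x\in\overline{D_t}\}$. In particular, \eqref{euler} has no solution with a locally integrable velocity $(v,w)$.
\end{enumerate}
\end{theorem}

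We build a vortex with a reentrant corner and add a small mass of tracer fluid that has to pass from one side of the corner to the other.

\begin{proof}
\textbf{Step 1} (A nonconvex vortex). Fix $s_c$ with $H\ell(s_c)>1$. Take $0<\Upsilon_1<m'(0)$ and $\Upsilon_2>m'(s_c)$, and put
\[
p(s)=\max_{i=1,2}\Upsilon_i(s-s_c),\qquad h=m-p .
\]
The function $h$ increases on $[0,s_c]$, then decreases, and then increases to $+\infty$. Choose $\Upsilon_2$ so close to $m'(s_c)$ that the local minimum of $h$ to the right of $s_c$ exceeds $h(0)$.

By the intermediate value theorem (Maxwell's equal area rule), there is a level $h_0<h(s_c)$ whose smallest and largest preimages $s_1,s_2$ satisfy
\[
0<s_1<s_c<s_2,\qquad\int_{s_1}^{s_2}(h-h_0)\,d\ell=0 .
\]
Let $\tilde h=h_0$ on $[s_1,s_2]$ and $\tilde h=h$ elsewhere. Then $\tilde h$ is nondecreasing, and $\int_0^\rho h\,d\ell\ge\int_0^\rho\tilde h\,d\ell$, with equality for $\rho\notin(s_1,s_2)$.

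It follows that for $P=p(s)+h_0+Z_0(z-z_0)$, condition (b) holds with $\fa=z_0+(\tilde h-h_0)/Z_0$, truncated to $[0,H]$. The mass exceeds one for $z_0=0$. For $Z_0$ large, it is less than one for $z_0=H$. So some $z_0\in(0,H)$ gives the balanced state of a measure $\alpha_1\delta_{(\Upsilon_1,Z_0)}+\alpha_2\delta_{(\Upsilon_2,Z_0)}$ with $\alpha_1,\alpha_2>0$.

Put $q_i(t)=((\sqrt{\Upsilon_i}+t)^2,Z_0)$. Let $\bar P_t$, $\bar\fa_t$ and $\bar D_t$ describe the balanced state of $\bar\sigma_t=\sum\alpha_i\delta_{q_i(t)}$. The function $\bar P_t$ is the maximum of two affine functions, which agree on a vertical line $s=s_c(t)$.

Fix $s_1<s_-<s_+<s_c$. On a neighbourhood of $[s_-,s_c]$ we have $\bar P_0(s,\bar\fa_0(s))<m(s)$. By Proposition \ref{cont} and Theorem \ref{main}(iii), there is $t_1>0$ such that, for $0\le t\le t_1$,
\[
s_c(t)>s_+,\qquad\bar\fa_t\text{ is constant on }[s_-,s_c(t)],\qquad\bar\fa_t(0)<\bar\fa_t(s_-)<H .
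\]
Consequently
\[
k(t):=\sup_{0\le s<s_c(t)}\frac{\bar\fa_t(s_c(t))-\bar\fa_t(s)}{s_c(t)-s}\in(0,\infty).
\]

\textbf{Step 2} (The tracer). For $0<\xi<\Upsilon_2-\Upsilon_1$ and $0<\delta<Z_0$, let
\[
q_3(t)=\big((\sqrt{\Upsilon_1+\xi}+t)^2,\,Z_0-\delta\big),\qquad\xi(t)=(q_3(t)-q_1(t))\cdot e_1>0 .
\]
Let $A_t$ be the set of maximizers of $f_t(x)=x\cdot q_3(t)-\bar P_t(x)$ over $E_t=\{\bar\fa_t(s)\le z\le H\}$.

The function $f_t$ is strictly decreasing in $z$, and strictly decreasing in $s$ for $s\ge s_c(t)$. For $s\le s_c(t)$ it equals $\xi(t)s-\delta z$ up to a constant. So $A_t$ consists of the points $(s,\bar\fa_t(s))$ for which $s$ maximizes $\xi(t)s-\delta\bar\fa_t(s)$ on $[0,s_c(t)]$. In particular, $A_t$ lies in the closure of $\bar D_t$ and misses the strip $U=\{s_-\le s\le s_+\}$. It lies to the right of $U$ if $\xi(t)>\delta k(t)$, and to the left of $U$ if $\xi(t)<\delta k(t)$.

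The ratio
\[
\frac{\xi(t_1)}{\xi(0)}=1+\frac{2t_1}{\sqrt{\Upsilon_1+\xi}+\sqrt{\Upsilon_1}}
\]
is strictly decreasing in $\xi$. Hence there are arbitrarily small $\xi$ with $\xi(0)/k(0)\ne\xi(t_1)/k(t_1)$. Fix such a $\xi$, so small that both numbers are less than $Z_0$, and take $\delta$ strictly between them. Then $A_0$ and $A_{t_1}$ lie on opposite sides of $U$.

\textbf{Step 3} (Smooth data). Let $\bar y_i(t)=\Theta^{-1}q_i(t)$, so that $\bar y_i'=(1,0)$. Let $\nu_0$ be a smooth density that puts the masses $(1-\eps)\alpha_1$, $(1-\eps)\alpha_2$ and $\eps$ in the discs of radius $\eps$ about $\bar y_1(0)$, $\bar y_2(0)$ and $\bar y_3(0)$. Take $\sigma_0=\Theta_\#\nu_0$ and
\[
F=1+\eps(\pi/2+\arctan r),\qquad S=\eps(\pi/2+\arctan z).
\]
Any solution, of either kind, satisfies \eqref{dual}. This is a continuity equation whose velocity is within $2\pi\eps$ of $(1,0)$. By the superposition principle, for $t\le t_1$ the measure $\nu_t$ puts the same three masses in the discs of radius $C\eps$ about the points $\bar y_i(t)$. Define
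\[
N_t=\{x\in\overline{D_t}:\ x\in\partial\Psi_t(\Theta y)\text{ for some }y\text{ with }|y-\bar y_3(t)|\le3C\eps\}.
\]
We claim that for small $\eps$, and for every solution, $N_t$ misses $U$ for all $t\le t_1$, while $N_0$ and $N_{t_1}$ lie on opposite sides of $U$.

To see this, take $\eps_n\to0$ with corresponding solutions, times $\tau_n\to t$, and points $x_n\in N_{\tau_n}$ with $x_n\to x$. It suffices to show that $x\in A_t$. The measures $\sigma_{\tau_n}$ converge narrowly to $\bar\sigma_t$. Proposition \ref{cont}(iii) gives $x\in E_t$. By Proposition \ref{cont}(i), along a subsequence the potentials converge to some $\tilde P\ge\bar P_t$, with equality on $\bar D_t$. The point $x$ maximizes $x'\cdot q_3(t)-\tilde P(x')$ over $x'\in\overline\calD$. Hence
\[
f_t(x)\ge x\cdot q_3(t)-\tilde P(x)\ge\sup_{\bar D_t}f_t=\max_{E_t}f_t .
\]
So $x\in A_t$, and the claim follows.

\textbf{Step 4} (Conclusion). Fix a small $\eps$. Let $\chi(s)$ be smooth, equal to $0$ for $s\le s_-$ and to $1$ for $s\ge s_+$. Let $\beta(y)$ be smooth, equal to $1$ for $|y|\le2C\eps$ and to $0$ for $|y|\ge3C\eps$. The tracer mass to the right of $U$ is
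\[
W(t)=\int\chi(s)\,\beta(Y_t-\bar y_3(t))\,d\mu_t .
\]
It is continuous by Proposition \ref{cont}, and $\{W(0),W(t_1)\}=\{0,\eps\}$.

Each tracer parcel avoids $U$ at almost every time in $(0,t_1)$. If almost all trajectories agreed a.e.\ with continuous paths, then $W$ would be constant. This proves (i).

For (ii), suppose that $\bj$ is concentrated on $\{x\in\overline{D_t}\}$. Use $\phi=a(t)\chi(s)\beta(y-\bar y_3(t))$ in \eqref{euler}, with $a\in C^1_c(0,t_1)$. By the claim, $\nabla_x\phi=0$ almost everywhere with respect to $|\bj|$. Moreover, $\nabla\beta(\cdot-\bar y_3(t))$ vanishes on $\spt\nu_t$. So $\int a'W\,dt=0$ for all $a$, and $W$ is constant. This is a contradiction.
\end{proof}

\subsection{The monotonicity of the forcing}

\begin{prop}
Let $F=1$, and let $S(z)$ be smooth, positive and strictly decreasing. Let $\sigma_0$ be a Dirac mass in $\{Z>0\}$. Then there is no Lagrangian solution and no Eulerian solution.
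\end{prop}

\begin{proof}
A solution of either kind satisfies \eqref{dual}. So the variance of $M$ stays zero, and $\partial_sP_t$ is constant on $D_t$. Hence $Z=\partial_zP_t$ is a nondecreasing function of $z$ alone on $D_t$. By \eqref{dual} again,
\[
\frac d{dt}\operatorname{Var}_{\mu_t}Z=2\operatorname{Cov}_{\mu_t}(Z,S(z))\le0 .
\]
Thus $Z=\bar Z(t)$ on $D_t$, where $\bar Z'=\int S\,d\mu_t$ is continuous.

In a Lagrangian solution, this forces $S(z)=\bar Z'(t)$ a.e.\ in $D_t$ for a.e.\ $t$. In an Eulerian solution, test \eqref{euler} with $\eps\,a(t,x)\sin((Z-\bar Z(t))/\eps)$, cut off for large $|y|$, and let $\eps\to0$. The flux term is $O(\eps)$, so we reach the same identity. It is impossible, because $S$ is strictly decreasing.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACDF1} L. Ambrosio, M. Colombo, G. De Philippis and A. Figalli, \emph{Existence of Eulerian solutions to the semigeostrophic equations in physical space: the 2-dimensional periodic case}, arXiv:1111.7202.
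\bibitem{ACDF2} L. Ambrosio, M. Colombo, G. De Philippis and A. Figalli, \emph{A global existence result for the semigeostrophic equations in three dimensional convex domains}, arXiv:1205.5435.
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, Birkh\"auser, 2005.
\bibitem{BB} S. Bianchini and P. Bonicatto, \emph{A uniqueness result for the decomposition of vector fields in $\R^d$}, Invent. Math. 220 (2020), 255--393.
\bibitem{Br} Y. Brenier, \emph{Optimal transport, convection, magnetic relaxation and generalized Boussinesq equations}, J. Nonlinear Sci. 19 (2009), 547--570.
\bibitem{CDM} G. Carlier, A. Delalande and Q. M\'erigot, \emph{Quantitative stability of the pushforward operation by an optimal transport map}, arXiv:2401.01088.
\bibitem{CF} M. Cullen and M. Feldman, \emph{Lagrangian solutions of semigeostrophic equations in physical space}, SIAM J. Math. Anal. 37 (2006), 1371--1395.
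\bibitem{CS} M. Cullen and M. Sedjro, \emph{On a model of forced axisymmetric flows}, SIAM J. Math. Anal. 46 (2014), 3983--4013; arXiv:1311.3521.
\bibitem{El} A. Eliassen, \emph{Slow thermally or frictionally controlled meridional circulation in a circular vortex}, Astrophys. Norv. 5 (1951), 19--59.
\bibitem{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{Fo} W. Ford, \emph{Quantitative stability, coercivity and uniqueness of optimal transport plans}, arXiv:2609.35574.
\bibitem{Lo} G. Loeper, \emph{On the regularity of the polar factorization for time dependent maps}, Calc. Var. Partial Differential Equations 22 (2005), 343--374.
\bibitem{S19} M. Sedjro, \emph{On a model of axisymmetric flows in a free boundary domain}, arXiv:1903.08528.
\bibitem{S22} M. Sedjro, \emph{Free boundary Monge--Amp\`ere equations}, ESAIM Control Optim. Calc. Var. 28 (2022), article 60.
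\bibitem{SBN} G. Shutts, M. Booth and J. Norbury, \emph{A geometric model of balanced, axisymmetric flows with embedded penetrative convection}, J. Atmos. Sci. 45 (1988), 2609--2621.
\end{thebibliography}

\end{document}
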